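# The Parity-Conserving Amplitude for Weak Radiative Hyperon Decay at One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

The parity-conserving amplitude $a$ for weak radiative hyperon decay, including its real part, is calculated in closed form at one loop in chiral perturbation theory. The loop graphs are shown to depend only on on-shell $p$-wave vertices. One combination $R$ of the measured amplitudes is finite and free of counterterms. The data give $R=46\pm12$ MeV. The weak couplings used in previous chiral analyses give 8 MeV or less. The nonleptonic $p$-waves, with one large-$N_c$ relation, predict $R=44$ MeV with an estimated error of 20 MeV. The $\Sigma^+\to p\gamma$ asymmetry remains unexplained.

## 1. Introduction

The weak radiative hyperon decays $B_i\to B_f\gamma$ are described by a parity-conserving amplitude $a$ and a parity-violating amplitude $b$. The first studies relied on flavor symmetry [1], pole models [2,3] and unitarity [2,4]. Later models added resonances [5] or vector dominance. In the latter approach, Żenczykowski [6] found that tree-level poles fitted to the nonleptonic $p$-waves describe $a$ fairly well. A recent broken-$SU(3)$ analysis fits ten observables with eight parameters [7].

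Jenkins, Luke, Manohar and Savage (JLMS) [8] calculated $b$ and ${\rm Im}\,a$ in chiral perturbation theory. They left ${\rm Re}\,a$ free in every decay, because its loop graphs appeared to require rapidly varying off-shell $p$-wave amplitudes. Neufeld [9] studied relativistic loops and counterterms for both amplitudes. According to the accounts in [10,11], on which we rely, his parity-conserving loops contain $p$-wave vertices counted at higher order. The most recent chiral calculation, by Shi, Li, Lu and Geng [11], again leaves each ${\rm Re}\,a$ free. For a review, see [12].

Here we calculate $a$ completely through the order at which its counterterms first appear. The off-shell variation comes from baryon propagators, and partial fractions remove it exactly. This step amounts to diagonalizing the weak mass mixing, an old device [13]. The relation among the counterterms is also implicit in earlier work. What we add is the consistent sum of poles and loops, the finite sum rule that follows, and its comparison with experiment.

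Sect. 2 fixes the notation. The next three sections treat the pole, counterterm and long distance contributions, and the main calculation is in Sect. 5. The data are discussed in Sect. 6. The appendices contain the couplings and integrals from which all numbers were evaluated by hand.

## 2. Formalism

We use static baryons [14] and the normalization of JLMS,

$$
{\cal L}={eG_F\over2}\bar B_f(a+b\gamma_5)\sigma^{\mu\nu}F_{\mu\nu}B_i,\qquad
\Gamma={G_F^2e^2\over\pi}\left(|a|^2+|b|^2\right)\omega^3,\qquad
\alpha={2\,{\rm Re}\,ab^*\over|a|^2+|b|^2},\tag{1}
$$

where $\omega$ is the photon energy. Meson masses count as order $p$, and baryon mass splittings as order $p^2$. We assume $CP$ invariance and octet dominance. The decuplet is integrated out.

Couplings are written as matrices $X_{fi}$ acting on the baryon octet, with the phases of [8]. The axial coupling for emission of a charged meson $\phi$ is

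$$
g^\phi:\quad (D+F)\,{\rm Tr}\,\bar BE_\phi B+(D-F)\,{\rm Tr}\,\bar BBE_\phi .\tag{2}
$$

Here $E_\phi$ is the elementary matrix $E_{21},E_{12},E_{31},E_{13}$ for $\phi=\pi^+,\pi^-,K^+,K^-$. Absorption of $\phi$ is described by $g^{\bar\phi}=(g^\phi)^T$. The matrix $\mu$ contains the physical magnetic moments in nuclear magnetons, including $\mu_{\Lambda\Sigma^0}$.

The exact parity-conserving weak matrix elements define a real symmetric matrix $w$ and mixing angles $\theta$,

$$
\langle f|H_W|i\rangle=G_FM_\pi^2f\,w_{fi},\qquad \theta_{fi}={w_{fi}\over m_i-m_f},\tag{3}
$$

with $f=132$ MeV. In the $SU(3)$ limit, $w$ has the form $x\,{\rm Tr}\,\bar BhB+y\,{\rm Tr}\,\bar BBh$ with $h=E_{23}$:

$$
\begin{gathered}
w_{p\Sigma^+}=-\sqrt2\,w_{n\Sigma^0}=y,\qquad w_{\Sigma^-\Xi^-}=-\sqrt2\,w_{\Sigma^0\Xi^0}=x,\\
w_{n\Lambda}=(y-2x)/\sqrt6,\qquad w_{\Lambda\Xi^0}=(x-2y)/\sqrt6 .
\end{gathered}\tag{4}
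$$

The overall sign is unobservable. We choose it so that $x=h_D+h_F$ and $y=h_D-h_F$ in the notation of JLMS. Their values, from the nonleptonic $s$-waves, are $x=-0.82$ and $y=1.98$.

## 3. Pole Contributions

The baryon pole graphs, with physical residues, sum to a commutator,

$$
a^{\rm pole}=\kappa\,[\mu,\theta],\qquad \kappa={M_\pi^2f\over2m_N}=1370\ {\rm MeV}^2 .\tag{5}
$$

They begin at order $p^{-2}$. To find everything else through order $p^0$, separate the graphs according to whether they can be cut on one baryon line.

A reducible graph is the product of a weak two-point function, a full propagator and a magnetic vertex. Expand each factor about the mass shell of the intermediate baryon. The leading terms give Eq. (5). In the next terms the pole cancels, and one factor is differentiated with respect to the baryon energy.

Energy dependence of tree vertices can be removed by field redefinitions, so only loops matter. Each derivative lowers the order of a loop by one.

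- Loops in the weak two-point function are of order $p^2$, so their derivative is of order $p$.
- The regular part of the propagator is a second derivative of the order $p^3$ self-energy, and is also of order $p$.
- The magnetic vertex has one loop of order $p$, in which the photon attaches to a charged meson. Its derivative is of order $p^0$ and must be kept. All its other loops are of order $p^2$ or higher.

The irreducible graphs of order $p^0$ are the counterterms and the one-loop graphs with lowest-order vertices. In the gauge $v\cdot\epsilon=0$, the photon does not couple to the baryon charge. A photon at a meson–baryon vertex leaves an integrand odd in the spatial loop momentum. Loops on a two-meson weak vertex carry no baryon spin. The only survivor is the photon-on-meson graph with $w$ inserted on the internal baryon. Weak $K$–$\pi$ mixing first contributes at order $p$.

Recoil adds nothing further. The relativistic tree graphs equal Eq. (5) for neutral baryons. For charged baryons they differ from it by a term proportional to $Qw/m_N^2$, which has the form of a counterterm.

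## 4. Counterterms

$CPS$ symmetry allows four flavor structures in $a$ [8,11],

$$
{\rm Tr}\,\bar BhQB,\qquad {\rm Tr}\,\bar BhBQ,\qquad {\rm Tr}\,\bar BBhQ,\qquad {\rm Tr}\,\bar BQBh,\tag{6}
$$

where $Q$ is the quark charge matrix. For neutral baryons $[Q,B]=0$, and $hQ=Qh=-h/3$. The four structures then reduce to the two in Eq. (4), and both are annihilated by

$$
R[X]=2X_{n\Lambda}+X_{\Lambda\Xi^0}-\sqrt3\,X_{\Sigma^0\Xi^0}.\tag{7}
$$

The two remaining combinations in Eq. (6) shift $\Sigma^+\to p\gamma$ and $\Xi^-\to\Sigma^-\gamma$ independently. Thus $R\equiv R[{\rm Re}\,a]$ is the only counterterm-free linear combination of the five observed amplitudes.

We also need the contact terms in the nonleptonic $p$-waves. For a charged meson there are four $CPS$ invariant structures,

$$
P^\phi_{\rm ct}:\quad k_1{\rm Tr}\,\bar B\{h,E_\phi\}B+k_2{\rm Tr}\,\bar BB\{h,E_\phi\}+k_3{\rm Tr}\,\bar BhBE_\phi+k_4{\rm Tr}\,\bar BE_\phi Bh .\tag{8}
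$$

The kaon pole in pion emission is absorbed into $k_1$ and $k_2$. The usual dimensionless $p$-wave amplitude is $(m_i+m_f)\left([g^\phi,\theta]+P^\phi_{\rm ct}\right)_{fi}$.

## 5. Long Distance Contributions

Let the baryon enter the photon-on-meson graph with energy $E$ and leave with energy $E'$. The graph contributes $-(m_N/4\pi^2f^2)\,V(E',E)$ to the magnetic vertex, where

$$
V(E',E)=\sum_\phi e_\phi\;g^{\bar\phi}\,{\cal I}_\phi\,g^\phi,\qquad
({\cal I}_\phi)_{jl}=\delta_{jl}\,I_\phi(E'-m_j,E-m_j).\tag{9}
$$

The meson charge is $e_\phi=\pm1$, and $I_\phi$ is derived in Appendix B. The on-shell values $L_{kl}=V_{kl}(m_k,m_l)$ are already contained in the physical moments.

For the decay $i\to f$, set $E=m_i$ and $E'=m_f$. Inserting $w$ on the incoming line gives $V\theta$, and inserting it on the outgoing line gives $-\theta V$. On the internal line, which carries some energy $E_0$, we use

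$$
{1\over E_0-m_j}\,w_{jl}\,{1\over E_0-m_l}=\theta_{jl}\left({1\over E_0-m_l}-{1\over E_0-m_j}\right).\tag{10}
$$

This insertion therefore replaces ${\cal I}_\phi$ by $[\theta,{\cal I}_\phi]$. For each meson the three insertions add up to

$$
g^{\bar\phi}{\cal I}g^\phi\theta-\theta g^{\bar\phi}{\cal I}g^\phi+g^{\bar\phi}[\theta,{\cal I}]g^\phi
=g^{\bar\phi}\,{\cal I}\,[g^\phi,\theta]+[g^{\bar\phi},\theta]\,{\cal I}\,g^\phi .\tag{11}
$$

The commutators $P^\phi=[g^\phi,\theta]$ are the on-shell $p$-wave pole amplitudes. They do not depend on the loop momentum, so no off-shell information is required.

Finally we subtract $[L,\theta]$, which Eq. (5) already counts. The result is

$$
a=\kappa[\mu,\theta]+a^{\rm loop}+a^{\rm ct}+O(p),\tag{12}
$$

$$
\boxed{\;a^{\rm loop}_{fi}=c\,[L,\theta]_{fi}-c\sum_{\phi,\,j}e_\phi\left(g^{\bar\phi}_{fj}P^\phi_{ji}+P^{\bar\phi}_{fj}g^\phi_{ji}\right)I_\phi(m_f-m_j,\,m_i-m_j)\;}\tag{13}
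$$

with $c=M_\pi^2/8\pi^2f=1.87$ MeV. We have not expanded in the baryon splittings, since they are numerically comparable to $M_\pi$.

The divergence and the chiral logarithm follow from making that expansion. The constant term of $I_\phi$ cancels between the two parts of Eq. (13). The linear term gives

$$
a^{\rm loop}\to-c\sum_{\phi=\pi^+,K^+}\left(1+\ln{M_\phi^2\over\lambda^2}\right)N^\phi,\qquad
N^\phi=\tfrac12\left\{w,[g^{\bar\phi},g^\phi]\right\}-g^{\bar\phi}wg^\phi+g^\phi wg^{\bar\phi},\tag{14}
$$

where $\lambda$ is the renormalization scale. The matrix elements in Appendix A give

$$
R[N^{\pi^+}]=-R[N^{K^+}]=\sqrt{2/3}\;(D^2+2DF-F^2)(x+y).\tag{15}
$$

The pion and kaon divergences cancel in $R$, and we obtain the sum rule

$$
R=\kappa\,R\big[[\mu,\theta]\big]+\sqrt{2\over3}\;{M_\pi^2\over8\pi^2f}\,(D^2+2DF-F^2)(x+y)\ln{M_K^2\over M_\pi^2}+O(p).\tag{16}
$$

With the unexpanded integrals, and using only isospin for $w$, it reads

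$$
R=\left(13.9\,w_{p\Sigma^+}-39.3\,w_{n\Lambda}+10.1\,w_{\Sigma^-\Xi^-}-23.9\,w_{\Lambda\Xi^0}\right){\rm MeV}.\tag{17}
$$

This form could be tested against a lattice calculation of the four matrix elements.

We evaluate Eq. (13) in two ways. Method I is the calculation just described. Method II adds $P^\phi_{\rm ct}$ to $P^\phi$, so that the loops contain the measured $p$-wave amplitudes. The added terms are only part of the order $p$ correction, and the difference between the methods indicates its size.

**Table 1.** Coefficients of $y$, $x$ and $k_n$ in ${\rm Re}\,a$, in MeV, at $\lambda=1$ GeV and without counterterms. The $k_n$ are in GeV$^{-1}$ and enter only in method II.

| Decay | pole $y$ | pole $x$ | loop $y$ | loop $x$ | $k_1$ | $k_2$ | $k_3$ | $k_4$ |
|---|---|---|---|---|---|---|---|---|
| $\Lambda\to n\gamma$ | 2.03 | 8.22 | −0.12 | 7.94 | −2.73 | −1.32 | 0.16 | 0.79 |
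| $\Sigma^+\to p\gamma$ | 1.81 | 0 | 3.04 | 5.06 | 2.06 | 0.86 | 0 | −5.76 |
| $\Sigma^0\to n\gamma$ | 4.68 | 10.17 | 1.25 | −0.69 | −0.06 | −0.54 | −2.46 | −0.34 |
| $\Xi^-\to\Sigma^-\gamma$ | 0 | −5.58 | −2.41 | −7.19 | 1.96 | −1.10 | 0.10 | 0 |
| $\Xi^0\to\Lambda\gamma$ | −3.53 | −10.71 | −1.20 | −4.88 | 1.68 | 1.11 | −0.53 | −4.71 |
| $\Xi^0\to\Sigma^0\gamma$ | −8.92 | −10.26 | −1.62 | 1.16 | −2.97 | −0.09 | 0.06 | 0.42 |
| $R$ | 15.98 | 23.49 | 1.36 | 8.99 | 1.37 | −1.37 | −0.33 | −3.87 |

The imaginary parts provide a check. With the inputs of [15], Eq. (13) gives ${\rm Im}\,a_{p\Sigma^+}=6.84$ MeV, the static result found there by unitarity. The signs of ${\rm Im}\,a$ for $\Lambda$, $\Sigma^+$ and $\Xi^-$ agree with JLMS, so their $b$ amplitudes may be combined with our $a$. Method II also gives ${\rm Im}\,a_{n\Sigma^0}=5.6$ MeV from the $p\pi^-$ cut, which is set to zero in [8,11].

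## 6. Comparison with Experiment

We first extract $R$ from the radiative decays. The $\Xi^0$ amplitudes are real at this order, so the width and asymmetry determine $|a|$ and $|b|$ up to their interchange.

| Decay | $10^3\,{\cal B}$ | $\alpha$ | Magnitudes (MeV) |
|---|---|---|---|
| $\Xi^0\to\Lambda\gamma$ [16] | 1.24(7) | −0.72(5) | 9.8, 4.2 |
| $\Xi^0\to\Sigma^0\gamma$ [17] | 3.69(24) | −0.81(10) | 32.6, 16.5 |
| $\Xi^0\to\Sigma^0\gamma$, earlier average [12] | 3.33(10) | −0.69(6) | 32.2, 12.9 |

For $\Lambda\to n\gamma$, the branching fraction $(0.832\pm0.066)\times10^{-3}$ [18] gives $|a|^2+|b|^2=124\pm10$ MeV$^2$. This is saturated by the unitarity value ${\rm Im}\,b=11.2$ MeV [8]. Lowering ${\rm Im}\,b$ by 10% and raising the rate by its error still leaves $|{\rm Re}\,a|$ and $|{\rm Re}\,b|$ below 6 MeV.

The $b$ amplitudes resolve the ambiguity. Their single counterterm enters $b_{n\Lambda}$, $b_{\Lambda\Xi^0}$ and $b_{\Sigma^0\Xi^0}$ in the ratio $-1:1:\sqrt3$ [11]. The loops of JLMS then imply

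$$
{\rm Re}\,b_{n\Lambda}+b_{\Lambda\Xi^0}=8.6\ {\rm MeV},\qquad b_{\Sigma^0\Xi^0}-\sqrt3\,b_{\Lambda\Xi^0}=6.8\ {\rm MeV}.\tag{18}
$$

Both $\Xi^0$ decays therefore have $b>0$ and $a<0$. Assigning the smaller magnitudes to $b$ gives 5.7 to 9.3 MeV for the second relation, while every other assignment misses it by at least 7 MeV. This is also the solution chosen in [11]. Hence $a_{\Lambda\Xi^0}=-9.8$ MeV, $a_{\Sigma^0\Xi^0}=-32.4$ MeV, and

$$
R_{\rm exp}=46\pm12\ {\rm MeV}.\tag{19}
$$

The error is the allowed range of $2\,{\rm Re}\,a_{n\Lambda}$. The disfavored assignment with both $b$'s large would give about 21 MeV.

Next we fix the $k_n$. Neglecting final-state phases, the measured $p$-waves for $\Sigma^+\to n\pi^+$, $\Sigma^-\to n\pi^-$, $\Lambda\to p\pi^-$ and $\Xi^-\to\Lambda\pi^-$ are $18.5$, $-0.6$, $11.7$ and $6.4$. Dividing by $m_i+m_f$ gives $8.7$, $-0.3$, $5.7$ and $2.6$ GeV$^{-1}$. Using the $SU(3)$ forms (2) and (4), we find

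$$
\begin{aligned}
k_1&=-2.78-0.564\,y-10.13\,x, &\quad k_2&=-0.30-0.304\,y-3.01\,x,\\
k_3&=8.55-3.410\,y-7.01\,x, & k_4&=8.70-1.643\,y-3.01\,x .
\end{aligned}\tag{20}
$$

Table 1 then gives, in MeV,

$$
R_{\rm I}=17.3\,y+32.5\,x,\qquad R_{\rm II}=24.4\,y+36.7\,x-39.8 .\tag{21}
$$

The $s$-wave couplings give $R_{\rm I}=8$ MeV and $R_{\rm II}=-22$ MeV. Combined with the $\Xi^0$ data, these would require ${\rm Re}\,a_{n\Lambda}=-19$ or $-34$ MeV. Even the smaller value alone produces about three times the observed $\Lambda\to n\gamma$ rate. At this order, no choice of counterterms reconciles the $s$-wave couplings used in [8,11] with the solution selected above. The conflict is invisible when each ${\rm Re}\,a$ is a free parameter. The preference for larger couplings, found at tree level in [6], thus survives the inclusion of loops and arbitrary counterterms.

The $p$-waves predict $R$ if we add one assumption, that their contact terms follow the leading order of the $1/N_c$ expansion. In that expansion [19], an $n$-body product of spin-flavor generators carries a factor $N_c^{1-n}$. For baryons with strangeness of order one, $G^{i\pi}\sim N_c$, $T^\pi\sim1$, and $T^h\sim G^{ih}\sim\sqrt{N_c}$.

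The $k_3$ and $k_4$ terms change the flavors of two quarks, so they need at least a two-body operator. The product $\epsilon^{ijk}G^{jh}G^{k\pi}$ is excluded by time reversal, and $\{G^{ih},T^\pi\}$ is subleading. This leaves $\{T^h,G^{i\pi}\}$. On the octet, $T^hB=[h,B]$ and $G^{i\pi}B\propto\sigma^i(5E_\pi B+BE_\pi)$, so

$$
\{T^h,G^{i\pi}\}B\propto\sigma^i\left(5\{h,E_\pi\}B-B\{h,E_\pi\}+2hBE_\pi-10E_\pi Bh\right).\tag{22}
$$

It follows that $k_3=-k_4/5$. We leave $k_1$ and $k_2$ unconstrained. Eq. (20) now gives

$$
y+2.04\,x=2.75 .\tag{23}
$$

The $s$-waves give $x=-0.82$, and a least-squares fit of the poles alone to the four $p$-waves gives $x=-0.74$. We take $x=-0.8$, so that $y=4.38$ and

$$
R_{\rm I}=50\ {\rm MeV},\qquad R_{\rm II}=38\ {\rm MeV}.\tag{24}
$$

No weak radiative data enter these numbers, and both agree with Eq. (19).

Equivalently, we can predict $\Xi^0\to\Sigma^0\gamma$, whose rate was an input in [11]. Taking ${\rm Re}\,a_{n\Lambda}=0$ and the measured $\Xi^0\to\Lambda\gamma$ amplitudes, Eqs. (18) and (24) give

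$$
{\cal B}=3.8\times10^{-3},\quad\alpha=-0.70\quad({\rm I});\qquad
{\cal B}=2.6\times10^{-3},\quad\alpha=-0.81\quad({\rm II}).\tag{25}
$$

The agreement is closer than the theoretical accuracy warrants:

- The two methods differ by 12 MeV.
- The error on $\mu_{\Lambda\Sigma^0}$ moves $R$ by 7 MeV.
- Changing $\lambda$ by a factor of two moves $R_{\rm II}$ by 6 MeV.
- Changing $x$ by 100% along Eq. (23) moves $R_{\rm I}$ by 2 MeV and $R_{\rm II}$ by 10 MeV.
- For $-1\le k_3/k_4\le0$, the predictions lie between 32 and 61 MeV. A ratio near $+1$ would destroy the agreement, and $N_c=3$ is too small to exclude it.

Eq. (24) also neglects $SU(3)$ breaking in $w$ and $g^\phi$. We summarize the prediction as $R=44\pm20$ MeV, where the error is an estimate and not a bound. The results of Sect. 5 do not depend on the large-$N_c$ assumption.

Each charged decay has its own counterterm, so its ${\rm Re}\,a$ cannot be predicted at this order. Our calculation leaves $b$ unchanged, and the $\Sigma^+\to p\gamma$ asymmetry still requires a $CPS$-violating contribution beyond it.

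## Appendix A. Decay Amplitudes

The nonzero axial couplings for $\pi^+$ emission are

$$
g_{np}=D+F,\quad g_{\Lambda\Sigma^+}=g_{\Sigma^-\Lambda}={2D\over\sqrt6},\quad g_{\Sigma^-\Sigma^0}=-g_{\Sigma^0\Sigma^+}=\sqrt2F,\quad g_{\Xi^-\Xi^0}=D-F .
$$

For $K^+$ emission they are

$$
\begin{gathered}
g_{\Lambda p}=-{D+3F\over\sqrt6},\qquad g_{\Xi^-\Lambda}={3F-D\over\sqrt6},\\
g_{\Sigma^-n}=\sqrt2\,g_{\Sigma^0p}=D-F,\qquad g_{\Xi^0\Sigma^+}=\sqrt2\,g_{\Xi^-\Sigma^0}=D+F .
\end{gathered}
$$

The contact terms in the four measured $p$-waves, in the order used in Sect. 6, are $k_4$, $k_2$, $(k_2+k_4-2k_1)/\sqrt6$ and $(k_1-2k_2+k_3)/\sqrt6$.

The elements of Eq. (14) needed for $R$ are

$$
\begin{aligned}
\sqrt6\,N^{\pi^+}_{n\Lambda}&=2D^2y-\tfrac12(D+F)^2(y-2x),\\
\sqrt6\,N^{\pi^+}_{\Lambda\Xi^0}&=\tfrac12(D-F)^2(x-2y)-2D^2x,\\
\sqrt2\,N^{\pi^+}_{\Sigma^0\Xi^0}&=\tfrac23DF(x-2y)-\tfrac12(D-F)(D+3F)\,x,\\
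\sqrt6\,N^{K^+}_{n\Lambda}&=\left[\tfrac12(D-F)^2-2DF\right]y+2F^2x,\\
\sqrt6\,N^{K^+}_{\Lambda\Xi^0}&=-2F^2y-\left[\tfrac12(D+F)^2+2DF\right]x,\\
\sqrt2\,N^{K^+}_{\Sigma^0\Xi^0}&=\left[D^2-F^2-\tfrac23DF\right]y+\left[\tfrac12(D+F)^2-\tfrac23DF\right]x .
\end{aligned}
$$

We use $D=0.80$ and $F=0.46$. The masses of $\pi,K,N,\Lambda,\Sigma,\Xi$ are 139.6, 493.7, 939, 1116, 1193 and 1318 MeV. The moments and their loop parts are as follows, with $\mu_{\Sigma^0}$ fixed by isospin.

| | $p$ | $n$ | $\Lambda$ | $\Sigma^+$ | $\Sigma^0$ | $\Sigma^-$ | $\Xi^0$ | $\Xi^-$ | $\Lambda\Sigma^0$ |
|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 2.793 | −1.913 | −0.613 | 2.458 | 0.649 | −1.160 | −1.250 | −0.651 | 1.61(8) |
| $L$ (MeV) | 1999 | −525 | −991 | 2710 | 1168 | −373 | −2241 | −1270 | 1051 |

Define $(t_1,t_2,t_3,t_4)=(\theta_{p\Sigma^+},\theta_{n\Lambda},\theta_{\Sigma^-\Xi^-},\theta_{\Lambda\Xi^0})$ in MeV$^{-1}$. In method I, ${\rm Re}\,a^{\rm loop}/c$ is

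$$
\begin{aligned}
\Lambda\to n&:\quad 515t_1-908t_2+7t_3,\\
\Sigma^+\to p&:\quad 709t_1-647t_2-14t_3-81t_4,\\
\Sigma^0\to n&:\quad 102t_1+115t_2+20t_3,\\
\Xi^-\to\Sigma^-&:\quad -122t_1+39t_2-514t_3+222t_4,\\
\Xi^0\to\Lambda&:\quad -518t_1-239t_3-346t_4,\\
\Xi^0\to\Sigma^0&:\quad 172t_1-19t_3+382t_4 .
\end{aligned}
$$

## Appendix B. Integrals

Let $\delta=E-m_j$ and $\delta'=\delta-\omega$. The photon-on-meson graph is proportional to

$$
\int d^dk\;{S\cdot(k-q)\;S\cdot k\;\,2k\cdot\epsilon\over(k^2-M^2)\,[(k-q)^2-M^2]\,(\delta-v\cdot k+i0)} .
$$

Combine the meson propagators with a Feynman parameter $z$ and shift $k\to k+zq$. Since $q^2=0$, the denominator becomes $(k^2-M^2)^2(\delta-z\omega-v\cdot k)$. The surviving numerator is $2k\cdot\epsilon\,[z\,S\cdot k\,S\cdot q-(1-z)\,S\cdot q\,S\cdot k]$.

After angular averaging the numerator is independent of $z$, because $S\cdot\epsilon$ and $S\cdot q$ anticommute. An integration by parts leaves the scalar meson–baryon bubble at energy $\delta-z\omega$, whose finite part is proportional to

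$$
G(\delta)=\delta\left(\ln{M^2\over\lambda^2}-1\right)+2su,\qquad s=\sqrt{M^2-\delta^2},\quad u=\arccos(-\delta/M).
$$

The factor multiplying Eq. (9) is fixed by $G(0)=\pi M$ and the known pion contribution $-(D+F)^2m_NM_\pi/4\pi f^2$ to the proton moment [20]. The $z$ integral gives

$$
I(\delta',\delta)={\Phi(\delta)-\Phi(\delta')\over\delta-\delta'},\qquad
\Phi(\delta)={\delta^2\over2}\left(\ln{M^2\over\lambda^2}-2\right)+\delta su+{M^2u^2\over2},
$$

where $\Phi'=G$, so that $I(\delta,\delta)=G(\delta)$.

For $|\delta|>M$, put $r=\sqrt{\delta^2-M^2}$ and $\eta={\rm arccosh}(|\delta|/M)$. Then $(s,u)=(-ir,\ \pi+i\eta)$ for $\delta>M$, and $(s,u)=(ir,\ i\eta)$ for $\delta<-M$.

## References

1. Y. Hara, Phys. Rev. Lett. 12 (1964) 378.
2. G. Farrar, Phys. Rev. D4 (1971) 212.
3. M.B. Gavela et al., Phys. Lett. B101 (1981) 417.
4. Ya.I. Kogan and M.A. Shifman, Sov. J. Nucl. Phys. 38 (1983) 628.
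5. B. Borasoy and B.R. Holstein, Phys. Rev. D59 (1999) 054019.
6. P. Żenczykowski, Phys. Rev. D73 (2006) 076005.
7. K. Chen, L. Qiu, J. Sun, Z.-P. Xing and R. Zhu, arXiv:2608.03248.
8. E. Jenkins, M. Luke, A.V. Manohar and M.J. Savage, Nucl. Phys. B397 (1993) 84.
9. H. Neufeld, Nucl. Phys. B402 (1993) 166.
10. G. Ecker, hep-ph/9501357.
11. R.-X. Shi, S.-Y. Li, J.-X. Lu and L.-S. Geng, Sci. Bull. 67 (2022) 2298.
12. R.-X. Shi et al., Chin. Phys. Lett. 42 (2025) 032401.
13. G. Feinberg, P. Kabir and S. Weinberg, Phys. Rev. Lett. 3 (1959) 527; G. Ecker, A. Pich and E. de Rafael, Nucl. Phys. B303 (1988) 665.
14. E. Jenkins and A.V. Manohar, Phys. Lett. B255 (1991) 558.
15. X.-G. He, J. Tandean and G. Valencia, Phys. Rev. D72 (2005) 074003.
16. Particle Data Group (2026), as quoted in [7].
17. BESIII Collaboration, arXiv:2512.03877.
18. BESIII Collaboration, Phys. Rev. Lett. 129 (2022) 212002.
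19. R. Dashen, E. Jenkins and A.V. Manohar, Phys. Rev. D51 (1995) 3697.
20. D.G. Caldi and H. Pagels, Phys. Rev. D10 (1974) 3739; E. Jenkins, M. Luke, A.V. Manohar and M.J. Savage, Phys. Lett. B302 (1993) 482.
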